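\documentclass{amsart}
\usepackage{amssymb,amsmath,booktabs,longtable}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\Cl{\operatorname{Cl}}
\def\Eff{{\rm Eff}}
\def\Mov{{\rm Mov}}
\def\conv{{\rm conv}}
\def\trop{{\rm trop}}
\def\tor{{\rm tor}}
\newcommand{\mat}[1]{$\left[\begin{smallmatrix}#1\end{smallmatrix}\right]$}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\disp}[1]{\smallskip\emph{#1}}

\begin{document}

\title[Terminal Fano 3-folds with a 2-torus action]
{Terminal Fano 3-folds with a 2-torus action: \\ class groups and minimal varieties}
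\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the divisor class group of a non-toric terminal Fano threefold with an effective two-torus action has rank at most eleven, and that exactly one variety attains this bound. We also classify the combinatorially minimal ones of rank at least two, without assuming $\QQ$-factoriality. They form twenty families, eight of which are absent from the previous list.
\end{abstract}

\maketitle

\section{Introduction}

We study terminal Fano threefolds with an effective action of a two-dimensional torus. The ground field is $\CC$; by the Lefschetz principle the results hold over every algebraically closed field of characteristic zero. We write $\rho(X)$ for the Picard number and $\delta(X)$ for the rank of the divisor class group $\Cl(X)$. A variety is \emph{combinatorially minimal} if none of its prime divisors can be contracted.

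Kasprzyk~\cite{Ka} found the terminal toric Fano threefolds by listing the minimal ones and then adding rays. The same programme has been started for two-torus actions. Bechtold, Hausen, Huggenberger and Nicolussi~\cite{BHHN} treated the case $\delta(X)=1$. Nicolussi~\cite[Theorems~1.1, 1.2]{Ni} obtained $\rho(X)\le\delta(X)\le3$ for combinatorially minimal $X$, and gave a list of twelve Cox rings for those that are $\QQ$-factorial with $\delta(X)>1$. Part of that proof is in~\cite{Th} and relies on a computer.

Our first result is the optimal bound when minimality is dropped.

\begin{theorem}\label{thm:bound}
Let $X$ be a non-toric terminal Fano threefold with an effective two-torus action. Then $\rho(X)\le\delta(X)\le 11$. Up to isomorphism there is exactly one such $X$ with $\delta(X)=11$, namely the variety of Construction~\ref{constr:eleven}. Its Cox ring is
$$\CC[T_1,\ldots,T_{15}]/\langle T_1T_2T_3+T_4T_5T_6+T_7T_8T_9\rangle .$$
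\end{theorem}

Eleven is also the maximum in the toric case~\cite{Ka}. There it follows by reducing the vertices of a polytope modulo two, see~\cite[Prop.~2.1.11]{Ba} and~\cite[Sec.~6]{Nill}, and we borrow this idea. The additional difficulty is that the number of special fibres of the rational quotient $X\dashrightarrow\PP_1$ is not known in advance. For bounds on $\delta(X)$ in the Gorenstein case without a torus action, see~\cite{Kal}.

Our second result completes the list of minimal varieties. Those that are not $\QQ$-factorial are needed for the programme, because contracting a divisor and passing to the anticanonical model can destroy $\QQ$-factoriality~\cite[Sec.~6]{Ni}.

\begin{theorem}\label{thm:list}
The non-toric combinatorially minimal terminal Fano threefolds $X$ with an effective two-torus action and $\delta(X)>1$ are precisely the Fano varieties with the following Cox rings. The columns of the matrix are the degrees of the generators $T_1,T_2,\ldots$, and $\lambda\in\CC\setminus\{0,1\}$.
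{\small
\begin{longtable}{llcc}
\toprule
No. & Relations & $\Cl(X)$ & Degrees\\
\midrule
2.01 & $T_1T_2+T_3T_4+T_5T_6$ & $\ZZ^2$ & \mat{1&0&1&0&1&0\\0&1&0&1&0&1}\\ \midrule
2.02 & $T_1T_2^2+T_3T_4^2+T_5T_6^2$ & $\ZZ^2$ & \mat{1&0&1&0&1&0\\0&1&0&1&0&1}\\ \midrule
2.03 & $T_1T_2+T_3T_4+T_5T_6$ & $\ZZ^2\oplus\ZZ/3$ & \mat{1&0&1&0&1&0\\0&1&0&1&0&1\\ \bar2&\bar1&\bar1&\bar2&\bar0&\bar0}\\ \midrule
2.04 & $T_1T_2^2+T_3T_4^2+T_5T_6^2$ & $\ZZ^2\oplus\ZZ/3$ & \mat{1&0&1&0&1&0\\0&1&0&1&0&1\\ \bar1&\bar1&\bar2&\bar2&\bar0&\bar0}\\ \midrule
2.05 & $T_1T_2+T_3^2T_4+T_5T_6$ & $\ZZ^2$ & \mat{2&0&1&0&1&1\\0&1&0&1&0&1}\\ \midrule
2.06 & $T_1T_2+T_3T_4^2+T_5^2T_6^2$ & $\ZZ^2$ & \mat{1&1&2&0&1&0\\1&1&0&1&0&1}\\ \midrule
2.07 & $T_1T_2T_3+T_4T_5+T_6^2$ & $\ZZ^2$ & \mat{1&1&0&2&0&1\\0&0&2&1&1&1}\\ \midrule
2.08 & $T_1T_2T_3+T_4T_5^2+T_6^2$ & $\ZZ^2$ & \mat{1&1&0&2&0&1\\1&0&1&0&1&1}\\ \midrule
2.09 & $T_1T_2T_3^2+T_4T_5+T_6^2$ & $\ZZ^2$ & \mat{1&1&0&2&0&1\\0&0&1&1&1&1}\\ \midrule
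2.10 & $T_1T_2T_3^2+T_4T_5^2+T_6^2$ & $\ZZ^2$ & \mat{1&1&0&2&0&1\\0&0&1&0&1&1}\\ \midrule
2.11 & $T_1T_2+T_3^2T_4+T_5^2$ & $\ZZ^2$ & \mat{2&0&1&0&1&1\\1&1&0&2&1&0}\\ \midrule
2.12 & $T_1T_2T_3+T_4^2+T_5^2$ & $\ZZ^2\oplus\ZZ/2$ & \mat{1&1&0&1&1&0\\0&0&2&1&1&1\\ \bar0&\bar1&\bar1&\bar1&\bar0&\bar0}\\ \midrule
2.13 & $T_1T_2+T_3^2+T_4^2$ & $\ZZ^2\oplus\ZZ/4$ & \mat{1&1&1&1&0&0\\0&0&0&0&1&1\\ \bar0&\bar2&\bar1&\bar3&\bar0&\bar1}\\ \midrule
2.14 & $T_1T_2+T_3^2T_4+T_5^2T_6$ & $\ZZ^2$ & \mat{1&1&1&0&1&0\\0&1&0&1&0&1}\\ \midrule
2.15 & $\begin{array}{@{}l}T_1T_2+T_3T_4+T_5T_6,\\ \lambda T_3T_4+T_5T_6+T_7^2\end{array}$ & $\ZZ^2$ & \mat{1&1&1&1&1&1&1\\0&2&0&2&1&1&1}\\ \midrule
2.16 & $\begin{array}{@{}l}T_1T_2+T_3T_4+T_5T_6,\\ \lambda T_3T_4+T_5T_6+T_7^2\end{array}$ & $\ZZ^2\oplus\ZZ/2$ & \mat{1&1&1&1&1&1&1\\0&2&0&2&1&1&1\\ \bar0&\bar0&\bar1&\bar1&\bar0&\bar0&\bar1}\\ \midrule
2.17 & $T_1T_2T_3+T_4^2T_5^2+T_6^2$ & $\ZZ^2\oplus\ZZ/2$ & \mat{1&0&1&1&0&1\\0&1&1&0&1&1\\ \bar1&\bar1&\bar0&\bar0&\bar0&\bar1}\\ \midrule
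2.18 & $T_1T_2T_3T_4+T_5^2+T_6^2$ & $\ZZ^2\oplus\ZZ/2$ & \mat{1&1&0&0&1&1\\0&0&1&1&1&1\\ \bar0&\bar1&\bar0&\bar1&\bar0&\bar1}\\ \midrule
2.19 & $\begin{array}{@{}l}T_1T_2+T_3T_4+T_5^2,\\ \lambda T_3T_4+T_5^2+T_6^2\end{array}$ & $\ZZ^2\oplus\ZZ/2$ & \mat{1&1&1&1&1&1&1\\0&2&0&2&1&1&1\\ \bar0&\bar0&\bar1&\bar1&\bar0&\bar1&\bar0}\\ \midrule
3.01 & $\begin{array}{@{}l}T_1T_2+T_3T_4+T_5T_6,\\ \lambda T_3T_4+T_5T_6+T_7T_8\end{array}$ & $\ZZ^3$ & \mat{1&1&1&1&1&1&1&1\\0&1&0&1&1&0&1&0\\0&1&0&1&0&1&0&1}\\
\bottomrule
\end{longtable}}
\noindent
Varieties with different numbers are not isomorphic. Nos.~2.01--2.13 are $\QQ$-factorial. The others are not, and have Picard number one.
\end{theorem}

Nos.~2.01--2.12 form the list of~\cite{Ni}. No.~2.13 is $\QQ$-factorial and has to be added to it; see Remark~\ref{rem:missing}. The theorem also sharpens~\cite[Theorem~1.1]{Ni}.

\begin{corollary}
A non-toric combinatorially minimal terminal Fano threefold with an effective two-torus action satisfies $\rho(X)\le2$. It satisfies $\delta(X)\le2$ unless it belongs to No.~3.01. Both bounds are attained.
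\end{corollary}

Section~\ref{sec:tvar} fixes notation and turns terminality into a condition on linear combinations of columns of a defining matrix. Theorem~\ref{thm:bound} is proved in Section~\ref{sec:bound}. Section~\ref{sec:min} provides local tools for minimal varieties and treats $\delta(X)\ge3$, and Section~\ref{sec:two} finishes the proof of Theorem~\ref{thm:list}. No computer calculation is used. We do not obtain the full list of non-minimal varieties, nor their largest Picard number.

\section{Defining matrices and the anticanonical complex}\label{sec:tvar}

We recall the description of~\cite{HaSu,HaHe}; see also~\cite[Sec.~3.4]{ADHL} and~\cite[Sec.~2]{Ni}.

\begin{construction}
Let $r\ge2$. Take variables $T_\varrho$, divided into \emph{blocks} $0,\ldots,r$ of sizes $n_0,\ldots,n_r\ge1$ and $m\ge0$ \emph{free} variables. Let $e_1,\ldots,e_r$ be the standard basis of $\ZZ^r$ and $e_0:=-e_1-\ldots-e_r$. Let $P$ be a matrix with pairwise distinct primitive columns $v_\varrho\in\ZZ^r\times\ZZ^2$ that generate $\QQ^{r+2}$ as a cone, where
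$$v_\varrho=(l_\varrho e_i,d_\varrho),\ l_\varrho\ge1,\ \text{ in block }i,\qquad v_\varrho=(0,d_\varrho),\ l_\varrho:=0,\ \text{ if $T_\varrho$ is free}.$$
Block $i$ defines the monomial $M_i:=\prod T_\varrho^{l_\varrho}$, which we require to have degree at least two. For a matrix $A$ with pairwise independent columns $A_0,\ldots,A_r\in\CC^2$ set
$$g_i:=\det\begin{bmatrix}M_i&M_{i+1}&M_{i+2}\\A_i&A_{i+1}&A_{i+2}\end{bmatrix},\qquad R(A,P):=\CC[T_\varrho]/\langle g_0,\ldots,g_{r-2}\rangle.$$
This ring is graded by $K:=\operatorname{coker}P^*$. Denote by $Q$ the projection onto $K$, by $w_\varrho:=Q(e_\varrho)$ the \emph{weights}, and by $\mu$ the common degree of the $M_i$. Put
$$\kappa:=\sum w_\varrho-(r-1)\mu .$$
The cone $\Eff\subseteq K_\QQ$ is generated by all weights, and $\Mov$ is the intersection of the cones generated by all weights but one. If $\kappa$ lies in the interior $\Mov^\circ$, then there is a unique Fano threefold $X=X(A,P)$ with Cox ring $R(A,P)$. It is non-toric, carries an effective two-torus action, and has $\Cl(X)=K$ and anticanonical class $\kappa$.
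\end{construction}

A terminal Fano threefold is rationally connected~\cite{Zh}, hence rational if a two-torus acts effectively. So every variety in our theorems is of the form $X(A,P)$. Writing $\delta=\delta(X)$, we have
\begin{equation}\label{eq:count}
\delta+1=m+\sum_{i=0}^r(n_i-1).
\end{equation}

For a vector $a=(a_\varrho)$ of nonnegative rational numbers put
$$h_i(a):=\sum_{\varrho\text{ in block }i}a_\varrho l_\varrho,\qquad h(a):=\min_i h_i(a),\qquad \ell(a):=\sum a_\varrho-(r-1)h(a).$$
Call $a$ \emph{balanced} if $h_i(a)=h(a)$ for all but at most one $i$. This means that $P(a)$ lies in the tropical variety $\trop(X)=\bigcup_i\QQ_{\ge0}e_i\times\QQ^2$.

The \emph{anticanonical complex} has support
$$A_X^c=\{v\in\trop(X);\ \langle u,v\rangle\ge-1\text{ for all }u\in B_X\}.$$
Here $P^*B_X$ is the Minkowski sum of the polytope $Q^{-1}(\kappa)\cap\{e\ge0\}$, the Newton polytopes of the $g_i$ and the point $-(1,\ldots,1)$. By~\cite[Theorem~1.4]{BHHN}, $X$ is terminal if and only if $0$ and the $v_\varrho$ are the only lattice points of $A_X^c$.

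\begin{lemma}\label{lem:key}
The set $A_X^c$ consists of the points $P(a)$ with $a$ balanced and $\ell(a)\le1$. If $X$ is terminal and such a point $P(a)$ is integral and nonzero, then $a$ is a standard basis vector.
\end{lemma}

\begin{proof}
For balanced $a$, the minimum of $B_X$ on $P(a)$ is $\min_e\langle e,a\rangle-\ell(a)$, where $e\ge0$ runs through $Q^{-1}(\kappa)$. The first term is nonnegative. Since $\kappa$ is ample, it vanishes if $a$ is supported on the rays of one cone of the minimal ambient toric variety of $X$. These cones cover $\trop(X)$, which gives the first claim.

In the second, $P(a)=v_\varrho$ for some $\varrho$. Thus $a-e_\varrho=\varphi\circ Q$ for a linear form $\varphi$ on $K_\QQ$. We have $h(a)=\varphi(\mu)$, hence $\varphi(\kappa)=\ell(a)-1\le0$. But $\varphi$ is nonnegative on all weights other than $w_\varrho$, hence on $\Mov$. As $\kappa\in\Mov^\circ$, we get $\varphi=0$.
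\end{proof}

From now on $X$ is terminal, except when we verify examples. A \emph{selection} $\sigma$ consists of one variable from each block. Put
$$a_\sigma:=\sum_{\varrho\in\sigma}\frac{e_\varrho}{l_\varrho},\qquad u_\sigma:=\sum_{\varrho\in\sigma}\frac{d_\varrho}{l_\varrho},\qquad \chi_\sigma:=\ell(a_\sigma)=2-\sum_{\varrho\in\sigma}\Bigl(1-\frac1{l_\varrho}\Bigr).$$
Then $P(a_\sigma)=(0,u_\sigma)$, and changing $\sigma$ in a single block changes $u_\sigma$. The $u_\sigma$ and the free $d_\varrho$ generate $\QQ^2$ as a cone.

A block is \emph{squarefree} if its monomial is; it then has at least two variables. We call $X$ \emph{ordinary} if at most two blocks are not squarefree, and \emph{exceptional} otherwise. The next statement extends~\cite[Prop.~2.15]{Ni} to all selections.

\begin{proposition}\label{prop:exc}
Let $X$ be exceptional. Then $r=2$ and $m=0$. Each block has exactly one exponent greater than one, and it equals two. The three corresponding $d_\varrho$ are distinct modulo two, and all other weights lie in a proper face of $\Eff$.
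\end{proposition}

\begin{proof}
Let $\sigma$ have at least three exponents greater than one, and let $L$ be their least common multiple. If $\chi_\sigma>0$, they form a triple $(l,2,2)$, $(3,3,2)$, $(4,3,2)$ or $(5,3,2)$. In the case $(l,2,2)$ with $l=l_\varrho$ odd, the integral vector $a=(l-1)a_\sigma+e_\varrho/l$ has $\ell(a)=1$ and $P(a)\ne0$, against Lemma~\ref{lem:key}. In all other cases $L\chi_\sigma\le1$, and the lemma applied to $La_\sigma$ gives $u_\sigma=0$.

So $a_\sigma=\varphi\circ Q$, where $\varphi\neq0$ is nonnegative on $\Eff$ and vanishes on the weights outside $\sigma$. In particular $\chi_\sigma=\varphi(\kappa)>0$, and we have one of the above triples. As $d_\varrho/l_\varrho$ has order $l_\varrho$ modulo $\ZZ^2$ and $u_\sigma=0$, each member of the triple divides the least common multiple of the other two. Only $(2,2,2)$ remains, and the three $d_\varrho$ represent the three nonzero classes modulo two.

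A further block, or a further exponent greater than one, would allow us to change $\sigma$ in one place while keeping $u_\sigma=0$, which is impossible. A free column would be congruent modulo two to a column with exponent two, and their midpoint would contradict Lemma~\ref{lem:key}.
\end{proof}

\section{Bounding the divisor class group}\label{sec:bound}

Call a variable \emph{even} or \emph{odd} according to $l_\varrho$, so that free variables are even. Its \emph{class} is $d_\varrho$ modulo two. Let $E$ be the number of even variables, and $O_i\subseteq(\ZZ/2)^2$ the set of classes of the odd variables of block $i$. We identify free columns with vectors of $\ZZ^2$.

\begin{lemma}\label{lem:parity}
\begin{enumerate}
\item The odd variables of a block have distinct classes.
\item If a selection $\sigma$ consists of odd variables whose classes add up to zero, then $u_\sigma=0$.
\item Two even variables of the same class are free, with opposite columns. Hence $E\le6$.
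\item If $E\ge5$, there are free columns $\pm g,\pm g'$ with $g,g'$ a basis of $\ZZ^2$. At most one exponent exceeds one; it then equals two, has class $g+g'$, and $E=5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that two columns are congruent modulo two and do not lie in two different blocks. By Lemma~\ref{lem:key} their midpoint is zero, so both are free. This gives (1) and a part of (3).

Next let $\sigma$ be a selection containing $\varrho,\varrho'$ with exponents $l\ge l'$, all other exponents being one. The balanced vector $a=\frac{l'}2a_\sigma+\frac{l-l'}{2l}e_\varrho$ has $\ell(a)=1$. If $\varrho$ lies in block $i$, then
$$2P(a)=\Bigl((l-l')e_i,\ d_\varrho+d_{\varrho'}+l'\sum_{\varrho''\in\sigma\setminus\{\varrho,\varrho'\}}d_{\varrho''}\Bigr).$$
If $P(a)$ is integral, it vanishes, so $l=l'$ and $u_\sigma=0$. By Proposition~\ref{prop:exc} this proves (2). Now let $\varrho,\varrho'$ be even variables of the same class in different blocks. Then $X$ is ordinary, the other blocks are squarefree, and $u_\sigma=0$ holds for every selection containing $\varrho,\varrho'$. This is impossible. Since even variables have nonzero class, (3) follows.

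If $E\ge5$, two classes occur twice, which gives $\pm g,\pm g'$. The triangle $\conv(0,g,g')$ has no further lattice points, so $g,g'$ is a basis. For a variable of block $i$ with exponent $l\ge2$ write $d_\varrho=lz+pg+qg'$ with $z\in\ZZ^2$ and $|p|,|q|\le l/2$. Then $(e_i,z)=P(a)$ with $\ell(a)=(1+|p|+|q|)/l$. This must exceed one, so $|p|=|q|=l/2$, and $l=2$ by primitivity. The rest follows from (3).
\end{proof}

With $\Omega:=\sum_i(|O_i|-1)$, equation~\eqref{eq:count} becomes
$$\delta+1=\Omega+E.$$

\begin{proposition}\label{prop:zero}
If $0\in O_0+\ldots+O_r$, then $\Omega\le6$.
\end{proposition}

\begin{proof}
Fix a selection $\sigma$ as in Lemma~\ref{lem:parity}(2). There are $\Omega$ further odd variables. For such a variable $\varrho$, let $\varrho_0$ be the member of $\sigma$ in its block and put
$$f_\varrho:=d_\varrho/l_\varrho-d_{\varrho_0}/l_{\varrho_0}\neq0,\qquad \varepsilon_\varrho:=d_\varrho-d_{\varrho_0}\bmod 2\neq0 .$$
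Lemma~\ref{lem:parity}(2) shows, for variables taken from pairwise different blocks,
\begin{equation}\label{eq:lift}
\sum\varepsilon_\varrho=0\quad\Longrightarrow\quad\sum f_\varrho=0.
\end{equation}
Variables with the same $\varepsilon_\varrho$ lie in different blocks, so any two of them have opposite $f_\varrho$. Thus each of the three values of $\varepsilon_\varrho$ occurs at most twice.
\end{proof}

If $0\notin O_0+\ldots+O_r$, parity does not bound the number of blocks, and we use plane geometry instead. Let
$$\Pi:=\Bigl\{\sum a_\varrho d_\varrho;\ a\ge0,\ h_0(a)=\ldots=h_r(a)>0,\ \ell(a)\le1\Bigr\}\subseteq\QQ^2.$$
This set is convex and, by Lemma~\ref{lem:key}, contains no nonzero lattice point. It contains every convex combination of a point of $\Pi$, the origin and free columns in which the first has a positive coefficient. Consequently, for free columns $g,g'$ forming a basis,
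\begin{equation}\label{eq:quadrant}
\alpha g+\beta g'\notin\Pi\quad\text{whenever }\alpha,\beta\ge1,
\end{equation}
since otherwise $g+g'\in\Pi$.

Let $\Delta_i$ be the convex hull of the $d_\varrho$ of block $i$ with $l_\varrho=1$. By Lemma~\ref{lem:key} these are its vertices and its only lattice points. So a nonempty $\Delta_i$ is a point, a primitive segment, a unimodular triangle, or the sum of two segments whose directions form a basis. We call these segments and triangles \emph{pieces}.

Let $X$ be ordinary and let $J$ be a set of blocks with $\Delta_i\neq\emptyset$. Assume that they are all squarefree or that $E\ge5$. Put
$$D:=\sum_{i\in J}\Delta_i,\qquad \omega:=\sum_{i\in J}(|\Delta_i\cap\ZZ^2|-1).$$
If $D$ is the sum of $N$ pieces, then $\omega\le2N$, with equality only if all are triangles. Choose one variable in each block outside $J$, and let $u$ be the sum of the chosen $d_\varrho/l_\varrho$. Apart from two exponents $l,l'\ge1$, all chosen exponents are one. The vectors $a_\sigma/\chi_\sigma$ give
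$$\theta(u+D)\subseteq\Pi,\qquad \theta:=(1/l+1/l')^{-1}.$$
Either $\theta=1/2$ and $u$ is integral, or $\theta\ge2/3$. If $l,l'>1$, then $\theta\ge1$.

\begin{lemma}\label{lem:pieces}
\begin{enumerate}
\item At most five pieces of $D$ are parallel segments.
\item If all pieces are segments with directions congruent modulo two, then $\omega\le5$.
\item If $\theta\ge1$ for some choice, then $\omega\le5$.
\item If $\theta\ge2/3$ for some choice, then $\omega\le7$ or $D$ is a sum of four triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
For a primitive vector $f$, let $\psi$ be a primitive linear form vanishing on $f$. Its values are called levels, and widths are measured by $\psi$. Lengths are lattice lengths. An \emph{$f$-segment} is a piece which is a segment parallel to $f$; all other pieces have width at least one.

(1) Suppose that there are six $f$-segments. Then each point of each $\theta(u+D)$ lies on a segment in $\Pi$ parallel to $f$ of length $6\theta\ge3$. Take one through a vertex, at level $\eta$. Then $\eta\notin\ZZ$, and we may assume $\eta>0$. If $\eta>1$, scaling by $\lfloor\eta\rfloor/\eta>1/2$ yields a nonzero lattice point of $\Pi$. So $0<\eta<1$, and $\eta=1/2$ if $\theta=1/2$.

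If some free column has negative level, we obtain a segment in $\Pi$ at level zero of length at least $6\theta/(1+\eta)\ge2$. It contains two lattice points, a contradiction. Otherwise $E\le4$, the blocks in $J$ are squarefree, and some $u_\sigma$ has negative level. Then $\Pi$ contains a parallel segment of length three at a negative level, and by convexity one at level zero. This is again impossible.

For the other parts, suppose that the sum of some pieces contains a segment of length $p$ parallel to $f$, and that the remaining pieces have total width $W$. Then $\theta(u+D)$ contains a segment of length $\theta p$ on each of $\lfloor\theta W\rfloor$ integral levels. Hence
\begin{equation}\label{eq:floor}
\lfloor\theta p\rfloor\,\lfloor\theta W\rfloor\le1 .
\end{equation}
If $q$ is the number of $f$-segments, we may take $p=q$ and have $W\ge N-q$. Note also that two pieces with edge directions congruent modulo two give $p=2$ for a suitable $f$.

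(2) Here $\omega=N$. Assume $N\ge6$ and use two pieces to get $p=2$. The others have $W\le3$, so one of them is an $f$-segment. Therefore all widths are even, and $q\ge N-3\ge3$. Now~\eqref{eq:floor} gives $\lfloor q/2\rfloor(N-q)\le1$. So $q=N$, against (1).

(3) We may assume $N\ge3$. Let $f$ be an edge direction of some piece. By~\eqref{eq:floor} with $p=1$, one of the other pieces is an $f$-segment. Then $q(N-q)\le1$ forces $q=N$, and $\omega=N\le5$.

(4) We may assume $N\ge5$. Two pieces have congruent edge directions and give $p=2$. The others have $W\le2$, so one is an $f$-segment. Including it gives $p=3$ and $W\le1$, so there is a second one. From $q\ge2$ and~\eqref{eq:floor} we get $q\ge N-1$. Hence $\omega\le q+2\le7$.
\end{proof}

\begin{proposition}\label{prop:nonzero}
If $0\notin O_0+\ldots+O_r$, then $\delta\le10$.
\end{proposition}

\begin{proof}
We have to show $\Omega+E\le11$ and may assume $\Omega\ge6$.

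Suppose first that no $O_i$ is empty. Since their sum is not all of $(\ZZ/2)^2$ and $\Omega\ge6$, every $O_i$ has at most two elements, and all those with two have the same difference. So $r\ge5$ and $X$ is ordinary, say with blocks $2,\ldots,r$ squarefree. If $E\ge5$, all odd exponents are one, and Lemma~\ref{lem:pieces}(2) for the set of all blocks gives $\Omega\le5$. Hence $E\le4$. The same lemma for $J=\{2,\ldots,r\}$ gives $\Omega\le5+2$, as required.

Now let $O_0=\emptyset$. Then $E\le5$. If $X$ were exceptional, we would have $\Omega\le-1+3+3$. So we may assume that blocks $2,\ldots,r$ are squarefree. If block $1$ is not squarefree, then $E\le4$ by Lemma~\ref{lem:parity}(4), and Lemma~\ref{lem:pieces}(3) for $J=\{2,\ldots,r\}$ gives $\Omega\le-1+3+5$. If block $1$ is squarefree, take $J=\{1,\ldots,r\}$, so that $\Omega=\omega-1$. Lemma~\ref{lem:pieces}(4) finishes the proof unless $E=5$ and $D$ is a sum of four triangles.

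In that case block $0$ consists of one variable, with exponent two and $d_\varrho\equiv g+g'$. The vertices of $\frac13(d_\varrho+2D)\subseteq\Pi$ are of the form $\frac13(pg+qg')$ with $p,q$ odd. We claim $|p|\le3$. If not, we may assume $p\ge5$ and $q>0$. Then $q=1$ by~\eqref{eq:quadrant}, and
$$g=\tfrac3p\cdot\tfrac13(pg+g')+\tfrac1p(-g')\in\Pi,$$
a contradiction. So the first coordinate has width at most three on $D$. On a sum of four triangles it has width at least four.
\end{proof}

\begin{construction}\label{constr:eleven}
Let $f_0,f_1$ be a basis of $\ZZ^2$ and $f_2:=-f_0-f_1$, with indices modulo three. Take $r=2$ and the matrix $P$ with the fifteen columns
$$(e_i,0),\quad(e_i,f_i),\quad(e_i,-f_{i+1}),\quad(0,f_i),\quad(0,-f_i),\qquad i=0,1,2.$$
The three triangles $\Delta_i$ are translates of each other. Their sum $D$ has the vertices $p_i:=f_{i+1}-f_i$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
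Lemma~\ref{lem:parity}(3) and Propositions~\ref{prop:zero} and~\ref{prop:nonzero} give $\delta\le11$.

Assume $\delta=11$. Then we are in the situation of Proposition~\ref{prop:zero} with $\Omega=E=6$, and all blocks are squarefree. Adding multiples of the upper rows of $P$ to the lower ones, we achieve $d_\varrho=0$ for $\varrho\in\sigma$. Each nonzero class occurs in exactly two blocks, with opposite vectors, and each block contains a nonzero class. By Hall's theorem the three classes can be picked from three different blocks. By~\eqref{eq:lift} the picked vectors satisfy $f_0+f_1+f_2=0$; say $f_i$ lies in block $i$.

A fourth block would contain some $-f_i$, and~\eqref{eq:lift} would give $f_i=0$. So $r=2$. If $-f_i$ lay in block $j$ and $-f_j$ in block $i$, then~\eqref{eq:lift} would show that the third vector is zero. Hence, after renumbering, $\Delta_i=\conv(0,f_i,-f_{i+1})$, and $f_0,f_1$ is a basis. The vectors $p_i=f_{i+1}-f_i$ are primitive, any two have determinant $\pm3$, and $p_i/2\in\Pi$.

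The six free columns form three opposite pairs, and any two from different pairs are a basis. So they are the vertices of a hexagon equivalent to $\conv(\pm f_0,\pm f_1,\pm f_2)$. Write $p_i=\alpha g+\beta g'$ with adjacent vertices $g,g'$ and $\alpha\ge\beta\ge0$. Then $\beta\le1$ by~\eqref{eq:quadrant}. If $\beta=1$ and $\alpha\ge2$, then, as $g-g'$ is a vertex,
$$g=\tfrac2{\alpha+1}\cdot\tfrac{p_i}2+\tfrac1{\alpha+1}(g-g')\in\Pi,$$
which is impossible. So each $p_i$ is a vertex or a sum of two adjacent vertices. A vertex has determinant at most two with any such vector, so all $p_i$ are sums of adjacent vertices. As they add up to zero, the vectors $f_i=(p_{i-1}-p_i)/3$ are vertices. Thus $P$ is the matrix of Construction~\ref{constr:eleven}.

It remains to check this example. For a linear form $\psi$ on $\QQ^2$ and $c_0+c_1+c_2=2$ we have
$$\kappa=\sum_{\varrho\text{ free}}(1+\psi(d_\varrho))w_\varrho+\sum_i\sum_{\varrho\text{ in block }i}(c_i+\psi(d_\varrho))w_\varrho .$$
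We can make any one coefficient zero and all others positive. For a variable in block $i$, take a small $\psi$ whose minimum on $\Delta_i$ is attained only at $d_\varrho$. For the free column $\pm f_0$, take $\psi$ with the values $\mp(1,-\frac12,-\frac12)$ on $f_0,f_1,f_2$; its minimum on $D$ is $-\frac32>-2$, so suitable $c_i$ exist. The other free columns are symmetric. Hence $\kappa\in\Mov^\circ$.

The points $p_i/2$ lie in the hexagon $\conv(\pm f_0,\pm f_1,\pm f_2)$. By Lemma~\ref{lem:key}, the part of $A_X^c$ over $\QQ_{\ge0}e_i$ is therefore the convex hull of this hexagon and $\{e_i\}\times\Delta_i$. Its only lattice points are zero and columns of $P$. So $X$ is terminal, and $\delta=15-4=11$.
\end{proof}

\section{Combinatorially minimal threefolds}\label{sec:min}

In this section and the next, $X$ is also combinatorially minimal. This means $\Mov=\Eff$, or equivalently that each extremal ray of $\Eff$ carries at least two weights; see~\cite[Cor.~6.8]{Ha} and~\cite[Remark~3.1]{Ni}. We use the same letter for a variable and its weight. Blocks of size one are written $z_1^{c_1},\ldots,z_k^{c_k}$, where $c_j\ge2$. Let $t$ be the order of the torsion subgroup $K^\tor$.

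A \emph{support} is the set of nonvanishing coordinates of a point of $\overline X:=\operatorname{Spec}R(A,P)$. A set of variables is a support if and only if it contains either no entire block or at least $r$ entire blocks. A support $I$ is \emph{full} if $K(I):=K/\langle I\rangle$ is finite.

If a full support $I$ consists of $\delta$ variables, let $U(I)\subseteq\overline X$ be the \emph{chart} obtained by setting them equal to one. We eliminate variables that then occur linearly in a relation, and regard the weights of the remaining coordinates as elements of $K(I)$. If $I$ is a basis of $K/K^\tor$, we identify $K(I)$ with $K^\tor$. A \emph{node} is a chart given by $pq+z^2+z'^2=0$, up to nonzero coefficients.

The following lemma holds regardless of the position of $\kappa$. Its first part is~\cite[Remark~2.16]{Ni}, applied to all small modifications of $X$.

\begin{lemma}\label{lem:local}
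Let $I$ be a full support.
\begin{itemize}
\item[(G)] If $I$ is the complement of a selection, or of two variables not lying in two different blocks, then $I$ generates $K$.
\item[(K)] The group $K(I)$ is generated by $\kappa$.
\item[(Q)] If $U(I)=\CC^3$, then each of the three weights generates $K(I)$, and two of them add up to zero.
\item[(N)] If $U(I)$ is a node, then $|K(I)|\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
A general class in the cone over $I$ lies in $\Mov^\circ$. It defines a projective $\QQ$-factorial small modification $X'$ of $X$ as a geometric quotient of an open subset of $\overline X$. Points with support $I$ map to points of $X'$ with local class group $K(I)$, and $X'$ contains the quotient of $U(I)$ by the group dual to $K(I)$; see~\cite[Sec.~3.3]{ADHL}.

Choose an effective $\QQ$-divisor $B$ such that $(X,B)$ is terminal and $K_X+B\sim_\QQ0$. Its transform $(X',B')$ has the same discrepancies, so $X'$ is terminal. In particular $X'$ has isolated singularities.

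In (G), the points with support $I$ map onto a curve. It contains a smooth point of $X'$, so $K(I)=0$. Statement (K) holds because every $\QQ$-Cartier Weil divisor on a terminal threefold germ is linearly equivalent to a multiple of the canonical divisor~\cite[Sec.~5]{Kaw}. Statement (Q) is the classification of terminal quotient singularities~\cite{MS}.

In (N), the action is free off the origin, so $p$ and $q$ each generate $K(I)$, and $U(I)$ is the index one cover. By Mori's classification~\cite{Mo}, \cite[Theorem~6.1]{Re}, the equation has weight zero, unless the group is $\ZZ/4$, the weights are $1,1,3,2$ and the equation has weight two. The exception cannot occur, since $z$ or $z'$ would have weight two and its square weight zero. Hence $2z=2z'=p+q=0$. The generator $\kappa=z+z'$ has order at most two.
\end{proof}

\begin{remark}
We will use three consequences of (Q) and one further fact.
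\begin{itemize}
\item[(Q1)] If the three weights agree in a quotient $\ZZ/d$ of $K(I)$, then $d\le2$.
\item[(Q2)] If two charts have the weights $(\alpha,\beta,\gamma)$ and $(\alpha,\beta,-\gamma)$ in $K^\tor$, then $\alpha+\beta=0$. Otherwise $\gamma$ and $-\gamma$ both lie in $\{\alpha,\beta\}$, so $2\gamma=0$. But then $t\le2$ and $\alpha+\beta=0$ after all.
\item[(Q3)] If two charts have the weights $(\alpha,2\beta-\alpha,\beta)$ and $\pm(-\alpha,2\beta+\alpha,\beta)$ in $K^\tor$, then $t\le2$. Otherwise $\alpha$ and $-\alpha$ both lie in $\{-\beta,3\beta\}$, so $2\alpha=0$ or $2\beta=0$.
\item[(S)] If two of the $M_i$ are squares $M^2$ and $M'^2$, then $\deg M-\deg M'$ has order exactly two. Indeed, the difference of the exponent vectors of $M^2$ and $M'^2$ is the image of a primitive vector under the injective map $P^*$.
\end{itemize}
We write $[p,q,\ldots]$ to invoke (G) for the listed variables. In such a list $z$ stands for all the $z_j$.
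\end{remark}

\begin{proposition}\label{prop:three}
If $\delta\ge3$, then $X$ belongs to No.~3.01.
\end{proposition}

\begin{proof}
Some facet $F$ of $\Eff$ does not contain $\mu$. Each block has a variable outside $F$, so $F$ carries at most $\delta+1$ weights by~\eqref{eq:count}. By minimality it carries at least $2(\delta-1)$. Hence $\delta=3$. Moreover, every facet not containing $\mu$ carries exactly four weights, two on each ray. They are all the free variables and all but one variable of each block.

If $\mu$ lies on an extremal ray, so do all block variables. Then all $n_i=1$ and $m=4$, against Proposition~\ref{prop:exc}.

If $\mu$ lies in the relative interior of a facet, all block variables lie in this facet. A ray outside it carries free variables and therefore lies in all other facets. So $\Eff$ is simplicial, $m=2$, and two blocks have one variable on each ray of the facet, while the others have size one.

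If $\mu$ is interior, then $m=0$. If $\Eff$ is also simplicial, each ray carries $(n_i-1)/2$ variables of block $i$. So two blocks have one variable on each of the three rays, and the others have size one.

In both simplicial cases $k\ge1$. Let $x_0,x_1$ be block variables on a common ray, and $\varphi\ge0$ the primitive linear form vanishing on the opposite facet. There is a selection containing $x_1$ but not $x_0$ whose complement is full. So (G) gives $\varphi(x_0)=1$, and likewise $\varphi(x_1)=1$. Both have the exponent $\varphi(\mu)$, a multiple of $c_1$. As this holds on at least two rays, it contradicts Proposition~\ref{prop:exc}.

Thus $\mu$ is interior and $\Eff$ has two facets meeting only in zero. This gives $2(n_i-1)\le n_i$. A block of size two has one variable in every facet. So $\Eff$ has four rays, carrying in cyclic order the variables $x_i$, $u_i$, $y_i$, $v_i$ for $i=0,1$, and the blocks of size two are $\{x_i,y_i\}$ and $\{u_i,v_i\}$.

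Let $\varphi\ge0$ be the primitive form vanishing on the $x_i$ and $u_i$. By $[x_0,x_1,u_0,v_1]$ and its analogues, $\varphi$ is one on all $v_i$ and $y_i$, so these have exponent $\varphi(\mu)$. Using all four facets, we see that the eight exponents agree. They equal one by Proposition~\ref{prop:exc}, and then $k=0$. Weights on the same ray agree modulo torsion, and any three on different rays form a basis of $K/K^\tor$.

Put $\alpha:=x_1-x_0$ and $\beta:=u_1-u_0$. The chart $U(x_0,y_1,u_0)$ has coordinates $x_1,u_1,v_1$ with weights $(\alpha,\beta,\alpha-\beta)$. Likewise $U(x_1,y_0,u_0)$ has weights $(-\alpha,\beta,-\alpha-\beta)$. If $t>1$, then $\alpha$, $\beta$ and $\alpha\pm\beta$ are nonzero, and (Q) gives $\beta=2\alpha=-2\alpha$. So $4\alpha=0$, and $2\alpha$ generates $K^\tor$, which is absurd. Hence $t=1$.
\end{proof}

\section{The classification in rank two}\label{sec:two}

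Let $\delta=2$. The two primitive linear forms on $K$ that are nonnegative on $\Eff$ and vanish on one of its rays give a map $K\to\ZZ^2$, $w\mapsto\bar w$. Its kernel is $K^\tor$ and both coordinates are surjective. Write $\bar\mu=(\mu_1,\mu_2)$. A weight is \emph{horizontal} if $\bar w=(*,0)$, \emph{vertical} if $\bar w=(0,*)$, and \emph{inner} otherwise. There are at least two horizontal and two vertical weights.

By (G), the first coordinates of the variables in any list $[\ldots]$ are coprime, and so are the second coordinates. If $K\to\ZZ^2$ is onto, then $|K(p,q)|=t\,|\det(\bar p,\bar q)|$. When $t=2$, we denote the nonzero torsion element by $\tau$.

By Proposition~\ref{prop:exc} we have $k\le2$, and $X$ is ordinary unless $m=0$ and the three variables with exponent one lie on a common extremal ray. If $m\le1$, then $\mu$ and the $z_j$ are inner. By~\eqref{eq:count} there are six cases, which we label by $m$ and the sizes $n_i>1$.

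\case{Case 1: sizes $(2,2,2)$, $m=0$.}
The monomials of size two are $x_i^{a_i}y_i^{b_i}$ for $i=0,1,2$. No two variables of one block lie on the same extremal ray. Up to symmetry there are four dispositions.

\disp{(a) All $x_i$ are horizontal and all $y_i$ vertical.}
The lists $[x_0,x_1,y_2]$, $[x_0,y_1,y_2]$ and their permutations give $\bar x_i=(1,0)$ and $\bar y_i=(0,1)$. So $(a_i,b_i)=\bar\mu$. By Proposition~\ref{prop:exc} we may assume $\bar\mu=(1,b)$ with $b\le2$, and then $k=0$.

The charts $U(x_0,y_1)$ and $U(x_2,y_1)$ have the weights $(y_0-y_1,\,y_2-y_1,\,\pm(x_2-x_0))$. By (Q2), $y_0+y_2=2y_1$, and by symmetry $y_0+y_1=2y_2$. So the generator $y_2-y_1$ of $K^\tor$ is killed by three. If $t=3$, the $y_i$ are distinct and $x_i=\mu-by_i$. We obtain Nos.~2.01--2.04.

\disp{(b) All $x_i$ are horizontal, $y_1,y_2$ are vertical and $y_0$ is inner.}
By $[x_0,x_1,y_2]$ and its permutations, all $y_i$ have second coordinate one, so $b_i=\mu_2=:b$. By $[x_0,y_1,y_2]$ and $[y_0,y_1,y_2]$ we have $\bar x_0=(1,0)$ and $\bar y_0=(1,1)$. If $b>1$, then $X$ is exceptional and $\bar x_1=\bar x_2=(3,0)$, against $[x_1,y_1,x_2,y_2]$. So $b=1$, $k=0$, and $X$ is ordinary.

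Suppose $a_0>1$. We may assume $a_1=1$, so $\bar x_1=(a_0+1,0)$, and $[x_1,y_1,x_2,y_2]$ gives $\bar x_2=(1,0)$. The coordinates $x_0,y_0,x_2$ of $U(x_1,y_2)$ then violate (Q1) modulo $a_0+1$. Hence $a_0=1$. By the same list we may assume that the relation is $x_0y_0+x_1^ay_1+x_2^2y_2$, with $\bar x_1=(\xi,0)$ and $a\xi=2$.

Put $\alpha:=x_0-x_2$, $\beta:=x_1-\xi x_2$ and $\gamma:=\alpha-a\beta$. The charts $U(x_2,y_0)$ and $U(x_2,y_1)$ have the weights $(\alpha,\beta,\pm\gamma)$. So $\beta=-\alpha$, and $\gamma=(1+a)\alpha$ generates $K^\tor$. The charts $U(x_0,y_2)$ and $U(x_0,y_1)$ have the weights $(-(1+\xi)\alpha,-\alpha,\pm a\alpha)$, so $(2+\xi)\alpha=0$. For both values of $a$ this forces $t=1$. We obtain Nos.~2.05 and~2.14.

\disp{(c) $x_0,x_1$ are horizontal, $y_0,y_1$ are vertical and $x_2,y_2$ are inner.}
The lists $[x_0,x_1,p]$ and $[y_0,y_1,p]$ for $p=x_2,y_2$ give $\bar x_2=\bar y_2=(1,1)$. So $\bar\mu=(d,d)$ with $d=a_2+b_2$.

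Suppose that one of the blocks $0,1$ is squarefree, say block $0$. By $[x_0,y_0,x_2,y_2,z]$, the two coordinates of any element of $K$ are congruent modulo $d$. So block $1$ is squarefree too, and $[x_0,y_0,x_1,y_1,z]$ gives $k\ge1$. If $k=2$, then $d=2$ and $\bar\kappa=(2,2)$, against (K) for $\{x_0,y_1\}$. So $k=1$, and the last list gives $\bar z=(1,1)$. The chart $U(x_0,y_1)$ has coordinates $x_2,y_2,z$, so $d=2$ by (Q1).

With $\alpha:=x_1-x_0$ and $\beta:=z-x_2$, the charts $U(x_0,x_2)$ and $U(x_1,x_2)$ have the weights $(\alpha,2\beta-\alpha,\beta)$ and $(-\alpha,2\beta+\alpha,\beta)$. By (Q3), $t=1$, or $t=2$ and $\alpha=\beta=\tau$. These are Nos.~2.15 and~2.16.

Suppose that neither block is squarefree. Then $k=0$ and $d=2$. By $[x_0,y_0,x_1,y_1]$, the map $K\to\ZZ^2$ is onto. For $p$ in block $0$ and $q$ in block $1$, the list $[p,q,x_2]$ shows that $p,q$ do not both have exponent one. So we may assume that the relation is $x_0^ay_0^2+x_1^2y_1^2+x_2y_2$ with $a\le2$. The node $U(x_0,y_1)$ has a group of order $2t/a$. For $a=1$ we get $t=1$ and No.~2.06. For $a=2$ we get $t=2$ by (S). Then $[x_0,x_1,x_2]$ and $[y_0,y_1,x_2]$ give $x_1-x_0=y_1-y_0=\tau$, so $x_0+y_0=x_1+y_1$, against (S).

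\disp{(d) $x_1,x_2$ are horizontal, $y_0,y_2$ are vertical and $x_0,y_1$ are inner.}
From $[x_0,x_1,x_2]$, $[y_0,x_1,x_2]$, $[y_0,y_1,y_2]$ and $[y_0,x_1,y_2]$ we get
$$\bar x_0=(p,1),\quad\bar y_0=(0,1),\quad\bar x_1=(1,0),\quad\bar y_1=(1,q),\quad\bar x_2=(\xi,0),\quad\bar y_2=(0,\eta).$$
Thus $\bar\mu=(a_0p,a_0+b_0)=(a_1+b_1,b_1q)$, which excludes $p=q=1$. If neither of the blocks $0,1$ is squarefree, then $k=0$ and block $2$ is squarefree. Then $[x_0,y_0,x_2,y_2]$ and $[x_1,y_1,x_2,y_2]$ give $p=q=1$. So we may assume that block $0$ is squarefree. Hence $\bar\mu=(p,2)$ and $c_j=2$.

Suppose $p\ge3$. Then block $1$ is not squarefree and $k\le1$. For $k=1$, block $2$ is squarefree and $[x_0,y_0,x_2,y_2,z]$ gives $p/2=1$. For $k=0$, the same list gives $\xi=1$, and the coordinates $x_1,y_1,x_2$ of $U(x_0,y_2)$ violate (Q1) modulo $p$.

Therefore $p=q=2$, and $\bar\kappa=(\xi+2-k,\eta+2-k)$ with $\xi,\eta\le2$. By (K) for $\{x_0,y_2\}$ and $\{x_2,y_1\}$, both entries are odd. For $k=2$ this gives three blocks that are not squarefree. For $k\le1$ it gives $\bar\kappa=(3,3)$, which does not generate the quotient $\ZZ/3$ of $K(x_0,y_1)$. So (d) does not occur.

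\case{Case 2: sizes $(3,2)$, $m=0$.}
Here $k\ge1$. Call the block of size two $\{x,y\}$. Up to symmetry, $y$ is vertical, and the large block is either $\{x',x'',y'\}$ with $x',x''$ horizontal and $y'$ vertical, or it is as in (c) below. In the first situation, $[x',y',y]$, $[x'',y',y]$ and $[x',x'',y]$ give $\bar x'=\bar x''=(1,0)$ and $\bar y=(0,1)$, and $x$ is horizontal or inner.

\disp{(a) $x$ is horizontal.}
By $[x',y',x]$ we have $\bar y'=(0,1)$. So $y$ and $y'$ have the exponent $\mu_2$, a multiple of $c_1$. Then $X$ is exceptional, with relation $x'x''y'^2+xy^2+z^2$. The node $U(x,y')$ has a group of order $2t$. So $t=1$, and we obtain No.~2.10.

\disp{(b) $x$ is inner.}
By $[x',x'',x]$ we have $\bar x=(p,1)$. If $\{x,y\}$ is not squarefree, then $\mu_2\ge3$, $k=1$ and the large block is squarefree. Then $\mu_1=c_1=2$, and $[x',x'',y',z]$ gives $\mu_2/2=1$, a contradiction. So $\bar\mu=(p,2)$ and $c_j=2$, and $[y',x,y,z]$ gives $p=2$. The first coordinate $4-k$ of $\kappa$ is odd by (K) for $\{x,y'\}$. Hence the relation is $x'x''y'^b+xy+z^2$ with $b\le2$.

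Let $b=1$, and put $\alpha:=x''-x'$ and $\beta:=z-x'-y$. The charts $U(x',y)$ and $U(x',x)$ have the weights $(\alpha,2\beta-\alpha,\beta)$ and $(\alpha,-2\beta-\alpha,-\beta)$, so $t\le2$. In $U(x'',y)$ the coordinate $z$ has weight $\beta-\alpha$. Since $\alpha$, $\beta$ and $\beta-\alpha$ all generate $K^\tor$, we get $t=1$ and No.~2.07.

Let $b=2$, and put $\alpha:=y-y'$ and $\beta:=z-x'-y'$, so that $x''-x'=2\beta$. The charts $U(x',y')$ and $U(x'',y')$ have the same two triples of weights as above, so $t\le2$. By $[x',x'',y]$ the element $2\beta$ generates $K^\tor$. We get $t=1$ and No.~2.09.

\disp{(c) The large block is $\{x',y',s\}$, with $x,x'$ horizontal, $y,y'$ vertical and $s$ inner.}
The lists $[x',y',x]$, $[x',y',y]$, $[x',s,x]$ and $[y',s,y]$ give $\bar x'=(1,0)$, $\bar y'=(0,1)$ and $\bar s=(1,1)$. If the large block is not squarefree, then $k=1$ and $\{x,y\}$ is squarefree. Then $[y',x,y,z]$ and $[x',x,y,z]$ give $\bar\mu=(c_1,c_1)$, and $[s,x,y,z]$ fails modulo $c_1$.

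So the large block is squarefree and $\bar\mu=(2,2)$. Now $[s,x,y,z]$ shows that $\{x,y\}$ is not squarefree. We may thus assume that the relation is $x'y's+x^ay^2+z^2$ with $a\le2$. The node $U(s,x)$ has a group of order $2t/a$. For $a=1$ we obtain No.~2.08. For $a=2$ we have $t=2$ and $z=x+y+\tau$ by (S). The first two lists give $x'=x+\tau$ and $y'=y+\tau$. This is No.~2.17.

\case{Case 3: size $(4)$, $m=0$.}
Here $k=2$. The large block has two horizontal variables $x',x''$ and two vertical ones $y',y''$, so it is squarefree. Any three of them generate $K$. Hence they map to $(1,0)$ and $(0,1)$, and $c_j=2$. The node $U(x',y')$ and (S) give $t=2$ and $z_2=z_1+\tau$. Moreover $x''=x'+\tau$ and $y''=y'+\tau$. This is No.~2.18.

\case{Case 4: sizes $(2,2)$, $m=1$.}
Here $k\ge1$. The blocks of size two are $\{x_i,y_i\}$ for $i=0,1$, and at least one is squarefree. Let $s$ be the free variable. Up to symmetry there are two dispositions.

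\disp{(a) $x_0,x_1$ are horizontal and $y_0,y_1$ are vertical.}
Let block $0$ be squarefree. If $s$ were horizontal, $[s,x_1,y_0]$ would give $\mu_2=1$, although $c_1$ divides $\mu_2$. By symmetry $s$ is inner, and $[s,x_0,x_1]$, $[s,y_0,y_1]$ give $\bar s=(1,1)$. By $[x_0,y_0,x_1,z]$ and $[x_0,y_0,y_1,z]$ we have $\bar\mu=(d,d)$, where $d$ is the least common multiple of the $c_j$. By $[x_0,y_0,s,z]$, the two coordinates of any element of $K$ are congruent modulo $d$. So block $1$ is squarefree.

Now (G) for the complement of $\{s,z_j\}$ gives $k=2$ and $\bar z_1=\bar z_2=(1,1)$. The chart $U(x_0,y_1)$ has coordinates $s,z_1,z_2$, so $d=2$. The node $U(x_0,s)$ and (S) give $t=2$. We may assume $z_1=s$ and $z_2=s+\tau$, and $[s,x_0,x_1]$ gives $x_1=x_0+\tau$. This is No.~2.19.

\disp{(b) $s,x_1$ are horizontal, $y_0,y_1$ are vertical and $x_0$ is inner.}
The lists $[s,y_0,y_1]$, $[s,y_0,x_1]$ and $[s,x_0,x_1]$ give $\bar s=(1,0)$, $\bar y_0=(0,1)$ and $\bar x_0=(p,1)$. Write $\bar x_1=(\xi,0)$ and $\bar y_1=(0,\eta)$. If block $0$ is not squarefree, then $k=1$ and $\eta=\mu_2\ge3$. By $[s,x_1,y_1,z]$ the second coordinate of $z$ is one, and the coordinates $x_0,y_0,z$ of $U(s,y_1)$ violate (Q1) modulo $\eta$.

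So $\bar\mu=(p,2)$, and $[x_0,y_0,y_1,z]$ gives $p=2$. Thus $\bar\kappa=(\xi+3-k,\eta+2-k)$. If $k=2$, then $\eta=2$, against (K) for $\{s,y_1\}$. So $k=1$, and (K) for $\{x_0,y_1\}$ gives $\xi=1$. The relation is $x_0y_0+x_1^2y_1^b+z^2$ with $b\le2$, and the node $U(s,y_1)$ has a group of order $2t/b$. For $b=1$ we obtain No.~2.11. For $b=2$ we get $t=2$, $y_0=y_1+\tau$ and $z=x_1+y_1+\tau=x_1+y_0$. Then $[x_0,y_0,x_1,z]$ says that $x_1,y_0$ generate $K$, a contradiction.

\case{Case 5: size $(3)$, $m=1$.}
Here $k=2$ and the large block $\{x',x'',y'\}$ is squarefree. We may assume that $x',x''$ are horizontal and that $y'$ and the free variable $s$ are vertical. By $[x',x'',s]$, $[x',y',s]$ and $[x'',y',s]$ we have $\bar s=(0,1)$ and $\bar x'=\bar x''=(1,0)$. So $c_j=2$, and $[x',y',z]$ gives $\bar y'=(0,2)$. The node $U(x',s)$ and (S) give $t=2$. Then $x''=x'+\tau$ and $\{z_1,z_2\}=\{x'+s,\,x'+s+\tau\}$. This is No.~2.12.

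\case{Case 6: size $(2)$, $m=2$.}
Here $k=2$, the block $\{x,y\}$ is squarefree, and $s_1,s_2$ are free. Suppose that $\mu$ is inner. We may assume that $x,s_1$ are horizontal and $y,s_2$ vertical. Applying (G) to the complements of the sets $\{s_i,z_j\}$ gives $\mu_1=\mu_2=c_1=c_2$. By $[x,y,z]$, the coordinates of $s_2$ are congruent modulo $c_1$. But $[x,s_1,s_2]$ gives $\bar s_2=(0,1)$, a contradiction.

So we may assume that $\mu$ is horizontal, and then $s_1,s_2$ are vertical. By $[x,s_1,s_2]$, $[y,s_1,s_2]$ and $[y,z,s_i]$ we have $\bar x=\bar y=(1,0)$ and $\bar s_i=(0,1)$. Hence $c_j=2$. The charts $U(x,s_1)$ and $U(x,s_2)$ have the weights $(z_1-x,\,z_2-x,\,\pm(s_2-s_1))$. By (Q2), the generator $\alpha:=z_1-x$ of $K^\tor$ equals $x-z_2$. By (S), $2\alpha=z_1-z_2$ has order two. So $t=4$, $y=x+2\alpha$ and $s_2-s_1=\pm\alpha$. This is No.~2.13.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
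By Proposition~\ref{prop:three} and Cases~1--6, every variety in question is listed. For $r=3$ the parameter $\lambda$ arises from normalizing $A$.

Conversely, consider an entry of the table. The grading is pointed, each extremal ray carries at least two weights, and all weights but any one generate $K$. The differences of the exponent vectors of the $M_i$ span a saturated lattice, unless two $M_i$ are squares. In that case the lattice has index two in its saturation, and the conclusion of (S) holds. So these differences span a direct summand of $\ker Q$, and the ring is of the form $R(A,P)$. In every entry $\kappa$ lies in the interior of $\Eff=\Mov$. This gives a non-toric combinatorially minimal Fano threefold $X$.

A general class near $\kappa$ defines a small $\QQ$-factorialization $X'\to X$, and it suffices to show that $X'$ is terminal. The non-terminal locus is closed and invariant, so we only need to examine the fixed points of the torus. Counting dimensions of orbits shows that a fixed point has a full support of one of three kinds:
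\begin{itemize}
\item a set of $\delta$ variables containing no entire block;
\item the complement of three variables that meet at most one block;
\item the complement of two free variables.
\end{itemize}
The last kind does not occur in the table. For the second kind, $\overline X$ is smooth and the three variables are coordinates on a slice. The next table gives all full supports of the first two kinds that lead to a singular point, with $ij$ standing for $\{T_i,T_j\}$. Its last column is the quotient of the node $pq+z^2+z'^2=0$ by $\frac12(1,1,1,0)$.
\begin{center}\small
\begin{tabular}{lllll}
\toprule
No. & $\frac12(1,1,1)$ & $\frac13(1,1,2)$ & $\frac14(1,1,3)$ & $cA/2$\\
\midrule
2.03, 2.04 & & 14, 16, 23, 25, 36, 45 & & \\
2.05 & 14, 16 & & & \\
2.06 & 13, 23 & & & 36\\
2.07 & 13, 23 & & 34 & \\
2.08 & & & & 14, 34\\
2.09 & 34 & & & \\
2.10 & & & & 34\\
2.11 & & & 14 & 46\\
2.12 & 345 & & 13, 23 & 16, 26\\
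2.13 & 345, 346 & & 15, 16, 25, 26 & \\
2.15 & 14, 23 & & & \\
2.16 & $i5$, $i6$ $(i\le4)$ & & 14, 23 & \\
2.17 & 12, 13, 23 & & & 15, 24, 34, 35\\
2.18 & & & & 13, 14, 23, 24\\
2.19 & & & 14, 23 & 17, 27, 37, 47\\
\bottomrule
\end{tabular}
\end{center}
For Nos.~2.01, 2.02, 2.14 and~3.01 there are none. All four types are terminal, so $X$ is terminal.

The variety $X$ fails to be $\QQ$-factorial exactly when $\kappa$ lies in the cone over a support that is not full~\cite[Sec.~3.3]{ADHL}. There is no such support for Nos.~2.01--2.13. For Nos.~2.14--2.19 we can take the supports $2$, $5$, $5$, $3$, $56$, $7$ respectively, so $\rho(X)=1$. For No.~3.01 we can take $14$ and $58$. All Cartier classes lie in both of the planes these span, so again $\rho(X)=1$.

The group $\Cl(X)$ and the degrees of the generators and relations distinguish the entries, except possibly for the pairs (2.06,~2.08), (2.07,~2.11), (2.16,~2.19) and (2.17,~2.18). In each pair, only the first has a projective $\QQ$-factorial small modification with a point of type $\frac12(1,1,1)$.
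\end{proof}

\begin{remark}\label{rem:missing}
No.~2.13 is the quotient of $\PP_1\times\PP_1\times\PP_1$ by the automorphism $(p,q,s)\mapsto(q,-p,is)$ of order four. The torus acts by scaling $p,q$ simultaneously and $s$ separately. Here $\mu$ lies on the boundary of $\Eff$. The proof of~\cite[Prop.~4.2]{Ni} excludes this position by identifying the variety with a product, a step that fails when $\Cl(X)$ has torsion.
\end{remark}

\end{document}
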